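\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\rKt}{\mathsf{rKt}}
\newcommand{\rK}{\mathsf{rK}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Comp}{\mathsf{Compress}}
\newcommand{\Dec}{\mathsf{Decompress}}
\newcommand{\Find}{\mathsf{Find}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Rec}{\mathsf{Rec}}

\title{The Constant 2 in the Coding Theorem\\ for Randomized Levin Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Oliveira and Zimand proved that an $n$-bit string $x$ produced with probability $\delta$ by a polynomial-time sampler satisfies $\rKt(x)\le 2\log(1/\delta)+O(\log n+\log^2\log(1/\delta))$. We sharpen this bound and study when its leading constant can be lowered.

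\smallskip\noindent
\textbf{$\bullet$ Logarithmic overhead.} Unconditionally, $\rKt(x)\le 2\log(1/\delta)+O(\log n)$. A list containing a representation that certifies the bound can be computed in deterministic polynomial time.

\smallskip\noindent
\textbf{$\bullet$ An exact criterion for going below 2.} For samplers given as circuits, efficient coding with a constant below $2$ is possible if and only if circuits with $\ell$ inputs can be inverted in expected time $2^{\gamma\ell}\cdot\poly$ for some $\gamma<1$. Such an inverter gives the constant $(5+\gamma)/3$ for every sampled string. Weak one-way functions of hardness $2^{\gamma\ell}$ exclude all constants below $1+\gamma$, which previously required pseudorandom generators.

\smallskip\noindent
\textbf{$\bullet$ Optimality relative to an oracle.} Relative to an oracle, $\rKt(x)\ge 2\log(1/\delta)-12$ can hold. Hence no relativizing proof lowers the constant, even with an unbounded compressor.
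\end{abstract}

\section{Introduction}

\subsection{Context and Background}

By the coding theorem of Kolmogorov complexity, a string that an algorithm outputs with probability $\delta$ has a description of about $\log(1/\delta)$ bits. We ask how much of this survives when decoding time is charged. A \emph{probabilistic representation} of $x$ is a randomized program $p$ that outputs $x$ with probability at least $2/3$. Writing $t_p$ for its maximum running time, the randomized Levin complexity of $x$ \cite{Oli19} is
\[
\rKt(x)=\min\{\,|p|+\log t_p \;:\; p\text{ is a probabilistic representation of }x\,\}.
\]

Let $x\in\zo^n$ be produced with probability at least $\delta$ by a polynomial-time sampler. Lu and Oliveira \cite{LO21} showed that $\rKt(x)=O(\log(1/\delta)+\log n)$. Lu, Oliveira and Zimand \cite{LOZ22} improved this to
\begin{equation}\label{eq:loz}
\rKt(x)\le 2\log(1/\delta)+O\!\left(\log n+\log^2\log(1/\delta)\right).
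\end{equation}
They also showed that no efficient compressor achieves a constant below $1+\gamma$ under $\gamma$-Crypto-ETH, the assumption that some pseudorandom generator with seed length $\ell$ is secure against time $2^{\gamma\ell}$. They asked whether a weaker assumption suffices. They also asked whether the constant $1$ can be reached unconditionally by an inefficient compressor, and suggested that known techniques might do this.

Later work treats related questions. Hirahara, Lu and Nanashima \cite{HLN24} proved coding theorems with polynomial-time decoding for distributions whose next bits are predictable, and on average for all samplable distributions if one-way functions do not exist. See \cite{HMS23,Zim24} for other links between average-case compression and one-way functions, and \cite{GNO26} for a survey. Hu, Lu and Oliveira \cite{HLO26} showed that weak coding for deterministic Levin complexity is equivalent to $\mathsf{EXP}\ne\mathsf{BPP}$. To our knowledge, \eqref{eq:loz} has remained the best unconditional bound for arbitrary samplers.

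\subsection{Results}

\subsubsection{A Coding Theorem with Logarithmic Overhead}

\begin{theorem}\label{thm:main}
Let $A$ be a polynomial-time sampler, and suppose that $A(1^n)$ outputs $x\in\zo^n$ with probability at least $\delta$. Then $x$ has a probabilistic representation of length $\log(1/\delta)+O(\log n)$ and running time $\poly(n)/\delta$. In particular,
\[
\rKt(x)\le 2\log(1/\delta)+O(\log n),
\]
where the hidden constants depend only on $A$. Given $x$, $\delta$ and the code of $A$, a list containing such a representation can be computed in deterministic time $\poly(n)$. A single one can be found with probability $0.99$ in time $\poly(n)/\delta$.
\end{theorem}

For $\delta=2^{-n^{\Omega(1)}}$, the overhead drops from $O(\log^2 n)$ to $O(\log n)$, and the decoding time from $n^{O(\log n)}/\delta$ to $\poly(n)/\delta$. The last sentence of the theorem gives the same improvement for the $2$-sided $\rKt$ complexity of \cite{LOZ22}, which also charges for compression time. One feature of \cite{LOZ22} is not retained: for their weaker bound, a polynomial-time compressor outputs a single representation that is correct with probability $0.99$.

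\subsubsection{When the Constant 2 Can Be Lowered}

For the next result the sampler is part of the input. An \emph{instance} of size $n$ is a triple $(A,k,x)$, where $A$ is a circuit of description length $n$, $k\le n$, and $A$ outputs $x$ with probability at least $2^{-k}$ on a uniform input. We use a demanding and a permissive notion of efficient coding.

\begin{definition}\label{def:schemes}
\emph{(a)} A \emph{list scheme with constant $c$} consists of a deterministic polynomial-time algorithm that maps $(1^n,k,x)$ to a list of codewords, and a probabilistic algorithm $\Dec$. For every instance, some $p$ in the list must satisfy $\Pr[\Dec(A,p)=x]\ge0.99$ and $|p|+\log t_p\le ck+O(\log n)$, where $t_p$ is the maximum running time of $\Dec(A,p)$.

\emph{(b)} A pair of probabilistic algorithms $(\Comp,\Dec)$ has \emph{constant $c$ and slack $R$} on an instance if the following holds with probability at least $1/R$: $\Comp(A,k,x)$ outputs some $p$ in $t_C$ steps, $\Dec(A,p)$ outputs $x$ in $t_D$ steps, and
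\[
|p|+\log(t_C+t_D)\le ck+\log R .
\]
A \emph{weak scheme with constant $c$} is a pair with constant $c$ and slack $\poly(n)$ on all instances.
\end{definition}

We say that \emph{circuits can be inverted with exponent $\gamma$} if there is a probabilistic algorithm $\Inv$ such that, for every circuit $C$ with $\ell$ inputs, $\Inv(C,C(z))$ finds a preimage of $C(z)$ in expected time $2^{\gamma\ell}\poly(|C|)$. The expectation is over a uniform $z$ and the coins of $\Inv$. Exhaustive search has exponent $1$.

\begin{theorem}\label{thm:equiv}
The following are equivalent.
\begin{itemize}
\item[(i)] There is a list scheme with some constant $c<2$.
\item[(ii)] There is a weak scheme with some constant $c<2$.
\item[(iii)] Circuits can be inverted with some exponent $\gamma<1$.
\end{itemize}
Moreover, exponent $\gamma$ gives a list scheme with constant $(5+\gamma)/3$. In that case every $x$ as in Theorem~\ref{thm:main} satisfies $\rKt(x)\le\frac{5+\gamma}{3}\log(1/\delta)+O(\log n)$.
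\end{theorem}

Note that (iii) is an average-case statement, while (i) concerns every sampled string.

For uniform samplers, we obtain the lower bound of \cite{LOZ22} from weak one-way functions, with no loss in the exponent. This answers their question about weaker assumptions. Here both algorithms receive $1^n$ in place of a circuit.

\begin{theorem}\label{thm:owf}
Let $\gamma\in(0,1]$, and let $\ell=\ell(n)$ satisfy $\omega(\log n)\le\ell\le n/2$. Let $\ell$ and $f_n\colon\zo^{\ell}\to\zo^{\poly(\ell)}$ be computable in time $\poly(n)$. Suppose that, for some polynomial $q$, no probabilistic algorithm running in time $2^{\gamma\ell}$ inverts $f_n$ on a random input with probability $1-1/q(\ell)$ for all large $n$.

Then for every $c<1+\gamma$ there is a polynomial-time sampler for which no pair $(\Comp,\Dec)$ has constant $c$ and slack $2^{o(\ell)}$ on all instances.
\end{theorem}

The hypothesis follows from $\gamma$-Crypto-ETH: take $q=2$ and let $f_n$ be the first $2\ell$ output bits of the generator. In that setting $\ell=(\log n)^{\omega(1)}$, so the slack covers the $\poly(\log n)$ overhead allowed in \cite{LOZ22}.

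\subsubsection{A Matching Lower Bound Relative to an Oracle}

\begin{theorem}\label{thm:oracle}
Let $k=k(n)$ be integers with $6\le k\le n/2$ for all large $n$. There are an oracle $\mathcal O$ and a polynomial-time sampler $A^{\mathcal O}$ such that, for infinitely many $n$, some $x\in\zo^n$ is output by $A^{\mathcal O}(1^n)$ with probability at least $2^{-k}$ and satisfies
\[
\rKt^{\mathcal O}(x)\ge 2k-12 .
\]
Moreover, every representation of $x$ relative to $\mathcal O$ with running time at most $2^{k-6}$ has more than $n-6$ bits.
\end{theorem}

The proof of Theorem~\ref{thm:main} relativizes, so it is optimal among relativizing coding theorems up to the $O(\log n)$ term. Taking $k=\lceil\log^2n\rceil$ also rules out a relativizing coding theorem for $\rK^{\poly}$, the variant in which decoding must take polynomial time.

\subsection{Techniques}

\noindent\textbf{Logarithmic overhead (Theorem~\ref{thm:main}).}
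As in \cite{LOZ22}, the decoder draws $1/\delta$ samples and looks for $x$ among them. The $\log^2\log(1/\delta)$ term in \eqref{eq:loz} comes from the lossless conductors used for this search \cite{BZ23}. We use dispersers instead, following work on online matching and short lists of programs \cite{MRS11,BMVZ18,Teu14}. The same dispersers were applied to randomized Kolmogorov complexity in \cite{HKLO24}. For each sample set, one of polynomially many fingerprints identifies $x$. Hence a fixed fingerprint works with probability $1/\poly(n)$, and standard hashing amplifies this.

\medskip\noindent\textbf{Coding from inversion (Theorem~\ref{thm:equiv}).}
Hashing in the style of \cite{IL90} places $x$ in the range of a circuit with $k+1$ inputs. An inverter then recovers most strings in the range quickly from their fingerprints. The remaining strings form an exponentially small fraction of the range, so they should have shorter codewords. However, recognizing one of them requires running the inverter, and we cannot afford to do this on the whole range. We therefore decode in a constant number of blocks, testing only a small random set in each.

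\medskip\noindent\textbf{Inversion from coding (Theorems~\ref{thm:equiv} and~\ref{thm:owf}).}
As in \cite{LOZ22}, where the idea is attributed to Levin, a compressor yields a test that separates sampled strings from random ones. We use that this test almost never rejects a sampled string. This lets us iterate a generator that merely guesses preimage sizes, although most guesses are wrong. Guessing preimage sizes goes back to \cite{HILL99,LP20}, and our use of two reconstructive generators side by side is modelled on \cite{Hir21}.

\medskip\noindent\textbf{The oracle (Theorem~\ref{thm:oracle}).}
The oracle maps long seeds to about $2^k$ random strings. It must be blank on every seed that independent runs of a short program could agree on. It is not enough to blank seeds with short descriptions, because a program can feed outputs back as seeds and let trajectories merge, as in Pollard's rho method. Blanking also changes what programs query. We choose the blanking probabilities by Brouwer's fixed point theorem, and use hypercontractivity to show that shared samples do not let two runs agree on another seed.

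\section{Preliminaries}

\noindent\textbf{Conventions.}
Logarithms are binary, and constants used by algorithms are rational. $U_m$ is uniform on $\zo^m$. A circuit of description length $n$ has at most $n$ inputs and outputs. Parameters of $O(\log n)$ bits, such as $n$ and $k$, are included in codewords without mention. Large tables are processed by sorting and scanning, so our time bounds hold on Turing machines.

The \emph{weight} of a list of codewords, with respect to a decoder and a string $x$, is the sum over all $p$ in the list of the probability that $p$ is decoded to $x$.

\medskip\noindent\textbf{Tools.} We use the following published results.

\begin{fact}[\cite{TUZ07}; in this form, the Disperser Lemma of \cite{Teu14}, credited there to Zimand]\label{f:disp}
There is $D=\poly(n)$ and, for $0\le j\le n$, a map $\Gamma_j\colon\zo^n\times[D]\to\zo^{j+1}$ computable in time $\poly(n)$, such that every set of at least $2^j$ strings has at least $2^j$ neighbors. The neighbors of $x$ are the values $\Gamma_j(x,i)$.
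\end{fact}

When we need $j>n$, we first pad the strings with zeros.

\begin{fact}\label{f:codes}
\emph{(a) \cite{STV01}} For all $\nu$ and $\varepsilon>0$ there is a code $\mathrm{Enc}\colon\zo^\nu\to\zo^{2^u}$ with $2^u=\poly(\nu/\varepsilon)$, and a decoder that with probability at least $1/2$ lists all messages whose encodings agree with a given word on at least a $1/2+\varepsilon$ fraction of positions. Both run in time $\poly(\nu/\varepsilon)$.

\emph{(b) \cite{RRV02}} For all $u,m$ one can construct in time $\poly(u,m)$ sets $I_1,\dots,I_m$ of size $u$, in a universe of size $O(u^2\log 2m)$, such that $\sum_{i'<i}2^{|I_i\cap I_{i'}|}\le m-1$ for all $i$.
\end{fact}

\begin{fact}[General Hypercontractivity Theorem {\cite[Chapter 10]{OD14}}]\label{f:hyper}
Consider a product of finite probability spaces in each of which every outcome has probability at least $\alpha$. Let $g=\sum_I g_I$ be the orthogonal (Efron--Stein) decomposition of a real function $g$. If $q>2$, $1/q+1/q'=1$ and $0\le\rho\le\alpha^{1/2-1/q}/\sqrt{q-1}$, then $\sum_I\rho^{2|I|}\|g_I\|_2^2\le\|g\|_{q'}^2$.
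\end{fact}

\section{Coding Theorems for $\rKt$}

\subsection{Unconditional Coding with Logarithmic Overhead}

\begin{lemma}\label{l:crowd}
Let $S\subseteq\zo^n$ with $|S|\le2^h$. Call $v\in\zo^{j+1}$ \emph{crowded} if it is a $\Gamma_j$-neighbor of more than $D2^{h-j}$ elements of $S$. Then fewer than $2^j$ strings have only crowded neighbors.
\end{lemma}
\begin{proof}
At most $D2^h$ edges leave $S$, so fewer than $2^j$ vertices are crowded. Now apply Fact~\ref{f:disp}.
\end{proof}

\begin{lemma}\label{l:find}
For $h\ge1$ and $x\in\zo^n$, one can compute in time $\poly(n+h)$ a list $F_h(x)$ of \emph{fingerprints} of length $h+O(\log(n+h))$. There is a deterministic algorithm $\Find$, running in time $2^h\poly(n+h)$, such that whenever $x\in S\subseteq\zo^n$ and $|S|\le2^h$, some $p\in F_h(x)$ satisfies $\Find(S,p)=x$.
\end{lemma}
\begin{proof}
Let $S_h=S$. For $j=h-1,\dots,0$, let $S_j$ consist of the elements of $S_{j+1}$ all of whose $\Gamma_j$-neighbors are adjacent to more than $2D$ elements of $S_{j+1}$. By Lemma~\ref{l:crowd} and induction, $|S_j|<2^j$. Thus $S_0$ is empty and $x\in S_{j+1}\setminus S_j$ for some $j$. For this $j$, some neighbor of $x$ is adjacent to at most $2D$ elements of $S_{j+1}$.

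Let $F_h(x)$ consist of the triples $(j,\Gamma_j(x,i),r)$ with $j<h$, $i\in[D]$ and $r\in[2D]$. On $(j,v,r)$, $\Find$ returns the $r$-th element of $S_{j+1}$ adjacent to $v$, in lexicographic order. Each $S_j$ is computed by sorting the edges that leave $S_{j+1}$.
\end{proof}

\begin{lemma}\label{l:amp}
Suppose that a list computable from $(1^n,k,x)$ in polynomial time has weight at least $1/\poly(n)$ on every instance. Then it can be turned into a polynomial-time computable list that contains a codeword decoded to $x$ with probability $0.99$. Lengths grow by $O(\log n)$ and decoding times by a factor $\poly(n)$.
\end{lemma}
\begin{proof}
Some codeword is decoded to $x$ with probability at least $1/R$, where $R=\poly(n)$. Let $q$ be the least prime above $10^4nR$, and view strings of length $|x|$ as polynomials of degree less than $n$ over $\mathbb F_q$. The new list consists of all $(p,a,x(a))$ with $p$ in the old list and $a\in\mathbb F_q$. The new decoder runs the old one $10R$ times and returns the first result $y$ of length $|x|$ with $y(a)=x(a)$. For the good $p$ and a random $a$, it fails with probability at most $e^{-10}+10Rn/q<0.01$. Some fixed $a$ does as well.
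\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\max\{1,\lceil\log(1/\delta)\rceil\}$. If $k>n$, the program that prints $x$ suffices. Otherwise consider the list $F_k(x)$. On a codeword $p$, the decoder draws $2^k$ samples, forms the set $S$ of results, and outputs $\Find(S,p)$. We have $x\in S$ with probability at least $1-1/e$, and in that case some member of the list is decoded to $x$. So the weight is at least $1-1/e$.

Lemma~\ref{l:amp} gives a list of codewords of length $k+O(\log n)$, each decoded in time $2^k\poly(n)$, one of which yields $x$ with probability $0.99$. Attaching the code of the decoder and of $A$ turns them into programs.

To find a single representation, run each program $\poly(n)$ times and choose one that returns $x$ in at least a $0.95$ fraction of the runs. By Chernoff and union bounds, with probability $0.99$ such a program exists and the chosen one has success probability at least $0.9$.
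\end{proof}

\subsection{Coding Below 2 from Faster Inversion}

We first show how to encode a member of a small set whose membership test is expensive.

\begin{lemma}\label{l:blocks}
Fix an integer $B\ge1$, and let $0\le s\le\ell$ and $1\le\ell\le n+1$. One can compute from $x\in\zo^n$ in polynomial time a list of codewords of length at most $\ell-s+O(\log n)$ with the following property. Suppose that
\[
x\in Z\subseteq S\subseteq\zo^n,\qquad |S|\le2^\ell,\qquad |Z|\le2^{\ell-s+3}.
\]
Then the list has weight $\Omega(1)$ for a decoder that is given $S$, makes $O(2^{s+\ell/B})$ membership queries to $Z$, and otherwise takes time $2^\ell\poly(n)$.
\end{lemma}
\begin{proof}
Let $Z'$ consist of $Z$ and every $2^s$-th element of $S$ in lexicographic order, so $|Z'|\le2^{\ell-s+4}$. For a prefix $u$ of $x$, let $S_u$ be the set of elements of $S$ that extend $u$, and let $\nu(u)=|S_u\cap Z'|\ge1$. Since $S_u$ is an interval of $S$,
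\begin{equation}\label{eq:dense}
|S_u|\le2^s(\nu(u)+1)\le2^{s+1}\nu(u).
\end{equation}

\emph{The codewords.} We describe $x$ in rounds, starting from the empty prefix. In a round starting from $u$, let $u'$ be the longest prefix of $x$ with $\nu(u')\ge2^{-\ell/B}\nu(u)$. Put
\[
w=\lfloor\log\nu(u')\rfloor,\qquad h=\lceil\log(\nu(u)/\nu(u'))\rceil+5 .
\]
Record $|u'|$, $w$, $h$ and a fingerprint from $F_h(u')$. If $u'\ne x$, also record the next bit of $x$, and start the next round from $u'$ extended by this bit.

Every round except the last divides $\nu$ by more than $2^{\ell/B}$, so there are at most $5B+1$ rounds. By telescoping, the values $h$ sum to at most $\ell-s+4+6(5B+1)$. The list contains the codewords for all choices of the recorded numbers and fingerprints that respect these two bounds. It has polynomial size and does not depend on $S$ or $Z$.

\emph{The decoder.} Knowing $u$, it selects each element of $S_u$ independently with probability $2^{-w}$, and aborts if more than $2^{s+\ell/B+6}$ are selected. It tests the selected strings for membership in $Z'$, and lets $W$ be the set of length-$|u'|$ prefixes of those that pass. It aborts if $|W|>2^h$. Otherwise it applies $\Find$ to $W$ and the fingerprint.

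Suppose that $u$ and the recorded numbers are correct. Then $u'\in W$ with probability at least $1-1/e$. Also $\E|W|\le2\nu(u)/\nu(u')\le2^{h-4}$, and by \eqref{eq:dense} the expected number of selected strings is at most $2^{s+\ell/B+2}$. So each abort has probability at most $1/16$. Hence, with probability at least $1/2$, some fingerprint in $F_h(u')$ recovers $u'$. The rounds use independent coins, so the list has weight at least $2^{-(5B+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}, (iii) $\Rightarrow$ (i)]
Let $(A,k,x)$ be an instance, with outputs padded to $n$ bits. Put
\[
a=(1-\gamma)/3,\quad \ell=k+1,\quad s=\lfloor a\ell\rfloor,\quad j=\ell-s,\quad b=s+\lceil\log D\rceil+1 .
\]

\emph{Random choices of the decoder.} It picks a uniform affine map $H$ over $\mathbb F_2$ from $\zo^\ell$ to the inputs of $A$. Let $C=A\circ H$, and let $S$ be the range of $C$. The values of $H$ are uniform and pairwise independent, so $\Pr[x\in S]\ge1/2$ by Chebyshev's inequality.

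It also picks uniform linear maps $g_1,\dots,g_\ell\colon\zo^n\to\zo^b$. For $i\in[D]$ and $r\in[\ell]$ let
\[
f_{i,r}(y)=(\Gamma_j(y,i),\,g_r(y)).
\]
Let $\tau_0=2^{\gamma\ell}\poly(n)$ bound the expected time of $\Inv$ on the circuits $f_{i,r}\circ C$, and put $\tau=\ell D2^s\tau_0$. Finally, the decoder picks one random tape for all calls to $\Inv$. Each call is stopped after $\tau$ steps.

Call $y\in S$ \emph{easy} if, for some $i$ and $r$, the call $\Inv(f_{i,r}\circ C,f_{i,r}(y))$ returns $z$ with $C(z)=y$. Let $Z$ be the set of the other elements of $S$. Once the random choices are fixed, membership of $y\in S$ in $Z$ is decidable in time $\tau\poly(n)$.

\emph{The set $Z$ is small.} Fix $H$, and use the notion of crowded vertex from Lemma~\ref{l:crowd} with $h=\ell$. Each $y\in Z$ falls into one of three classes.
\begin{itemize}
\item All neighbors of $y$ are crowded. There are fewer than $2^j$ such strings.
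\item Some $\Gamma_j(y,i)$ is not crowded, but no $f_{i,r}$ separates $y$ from the rest of $S$. For such an $i$, each $r$ fails independently with probability at most $D2^s2^{-b}\le1/2$. The expected number of these strings is at most $|S|2^{-\ell}\le1$.
\item Some call on $y$ runs out of time. By Markov's inequality, the expected number of $z$ for which this happens to $C(z)$ is at most $2^\ell\cdot\ell D\tau_0/\tau=2^j$.
\end{itemize}
Thus $\E|Z|\le3\cdot2^j$. With probability at least $1/4$ we have both $x\in S$ and $|Z|\le2^{j+3}$.

\emph{Codewords of the first kind} are the tuples $(i,r,\Gamma_j(x,i),p)$ with $p\in F_b(x)$. For every $v\in\zo^b$, the decoder calls $\Inv$ on $f_{i,r}\circ C$ and $(\Gamma_j(x,i),v)$. It applies $C$ to the answers to obtain a set $W$ of at most $2^b$ strings, and outputs $\Find(W,p)$. If $x$ is easy, one of these codewords is decoded to $x$. Their length is $\ell+O(\log n)$, and the time is $2^b\tau\poly(n)\le2^{(\gamma+2a)\ell}\poly(n)$.

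\emph{Codewords of the second kind} are those of Lemma~\ref{l:blocks} with $B=\lceil1/a\rceil$. The decoder computes $S$ by evaluating $C$ everywhere. If $x\in Z$ and $|Z|\le2^{j+3}$, they have weight $\Omega(1)$. Their length is at most $(1-a)\ell+O(\log n)$, and the time is
\[
\bigl(2^\ell+2^{s+\ell/B}\tau\bigr)\poly(n)\le\bigl(2^\ell+2^{(\gamma+3a)\ell}\bigr)\poly(n)=2^\ell\poly(n).
\]

Averaging over the random choices, the combined list has weight $\Omega(1)$. Since $1+\gamma+2a=2-a=(5+\gamma)/3$, Lemma~\ref{l:amp} gives a list scheme with this constant. The bound on $\rKt$ follows because a polynomial-time sampler is computed by circuits that can be generated from $n$ in time $\poly(n)$.
\end{proof}

The implication (i) $\Rightarrow$ (ii) is immediate: $\Comp$ outputs a random member of the list.

\section{Lower Bounds from Hardness of Inversion}

Throughout this section, fix constants $c\in[1,2)$ and $0<\theta<(2-c)/5$. Put $t=\lceil2/\theta\rceil$ and $\lambda=\lceil\theta\ell\rceil$. Polynomials may depend on these constants.

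\subsection{Useful Lemmas}

\begin{lemma}\label{l:test}
Let $A$ be a sampler with $s\le2\ell$ random bits and $2\ell$ output bits. Suppose that $(\Comp,\Dec)$ has constant $c$ and slack $R$ on all its instances, which have size $n$. Then there is a probabilistic test, uniform in $A$ and $R$, that
\begin{itemize}
\item runs in time $2^{(c-1)s+\lambda}R^2\poly(n)$,
\item rejects $A(U_s)$ with probability at most $2^{-\lambda}R\,\poly(\ell)$, and
\item accepts $U_{2\ell}$ with probability at most $2^{cs-2\ell}R^2\poly(\ell)$.
\end{itemize}
\end{lemma}
\begin{proof}
On input $y$, the test makes $2R\ell$ trials for each $k=0,\dots,s$. A trial compresses $y$ with parameter $k$ and decompresses the codeword $p$, stopping after $2^{(c-1)s+\lambda}R$ steps in total. The test accepts if some trial returns $y$ with $|p|\le cs+\log R$.

For every $k$ and every integer $L$,
\begin{equation}\label{eq:count}
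\sum_y\Pr[\,y\text{ is recovered and }|p|<L\,]\le\sum_{|p|<L}\ \sum_y\Pr[\Dec(A,p)=y]\le2^L .
\end{equation}
A union bound over the trials gives the third item.

For $y$ of probability $\mu(y)>0$, let $k=\lceil\log(1/\mu(y))\rceil\le s$. Call $y$ \emph{exceptional} if, with this parameter, it is recovered from a codeword shorter than $k-\lambda$ with probability at least $1/(2R)$. By \eqref{eq:count}, each $k$ has at most $2R\cdot2^{k-\lambda}$ exceptional strings, each of probability less than $2^{1-k}$. Their total probability is at most $4(s+1)R2^{-\lambda}$.

For any other $y$, with probability at least $1/(2R)$ the event in Definition~\ref{def:schemes}(b) occurs with $|p|\ge k-\lambda$. Then $t_C+t_D\le2^{(c-1)k+\lambda}R$, so the trial accepts. Hence $y$ is rejected with probability at most $e^{-\ell}$.
\end{proof}

The next lemma is the usual reconstruction argument for Trevisan's generator \cite{Tre01,RRV02}, with the advice guessed at random.

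\begin{lemma}\label{l:rec}
For all $\nu,m$ and $0<\eta\le1/2$ there are a map $G_m(w,\sigma)\in\zo^m$, where $|w|=\nu$ and $|\sigma|=O(\log^3(\nu m/\eta))$, and a probabilistic procedure $\Rec$, both running in time $P=\poly(\nu m/\eta)$, with the following property. If a probabilistic test $T$ distinguishes $(\sigma,G_m(w,\sigma))$ from $(\sigma,U_m)$ with advantage $\eta$ for uniform $\sigma$, then $\Rec^T$ outputs $w$ with probability at least $2^{-m}/P$. In particular, a fixed test has this advantage for at most $2^mP$ strings $w$.
\end{lemma}
\begin{proof}
Use Fact~\ref{f:codes} with $\varepsilon=\eta/(2m)$. The $i$-th bit of $G_m(w,\sigma)$ is the bit of $\mathrm{Enc}(w)$ at position $\sigma|_{I_i}$. By Yao's hybrid argument, for some $i$, one call to $T$ or its negation predicts this bit from $\sigma$ and the previous bits with probability at least $1/2+2\varepsilon$. Fix at random the predictor's coins, including those of $T$, and the bits of $\sigma$ outside $I_i$. With probability at least $\varepsilon$, the success probability remains at least $1/2+\varepsilon$. The previous bits are now functions of $\sigma|_{I_i}$ given by tables of total size at most $m-1$.

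The procedure $\Rec$ makes these random choices and guesses $i$, the sign and the tables. It evaluates the predictor at all $2^u$ positions, list-decodes the resulting word, and outputs a random member of the list.
\end{proof}

\begin{lemma}\label{l:gen}
Let $f\colon\zo^\ell\to\zo^{\ell'}$ be a circuit of size $N$, and let $Q\ge2\ell$. In time $\poly(N,Q)$ one can construct a circuit $H_\pi$ with $s=\ell+O(\log\ell)$ inputs and $2\ell$ outputs from a key $\pi$ of length $O(\log^3(\ell'Q))$, such that the following holds for uniform $\pi$. Suppose that a test $T$ running in time $\tau$ satisfies
\[
\Pr[T(\pi,H_\pi(U_s))\text{ rejects}]<Q^{-t}/2,\qquad \Pr[T(\pi,U_{2\ell})\text{ rejects}]\ge1/2 .
\]
Then a uniform algorithm using $T$ inverts $f$ on a random input in time $\tau2^{2\lambda}\poly(N,Q)$, with failure probability at most $9\ell/Q+2^{-\lambda}\poly(N,Q)$.
\end{lemma}
\begin{proof}
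\emph{Construction.} Use Lemma~\ref{l:rec} with $\eta=Q^{-t}/8$, $\nu\in\{\ell,\ell'\}$ and $m\le2\ell$. Pad the seeds to a common length, let $P=\poly(N,Q)$ be a common bound, and let $G_0$ be empty. For $d\ge0$ put
\[
a_d=\max\{0,\ell-d-\lambda\},\qquad b_d=\ell+\lambda-a_d\le d+2\lambda,
\]
and define the concatenation
\[
\Phi(z;d,\sigma,\sigma')=G_{a_d}(f(z),\sigma)\;G_{b_d}(z,\sigma')\in\zo^{\lambda+\ell}.
\]
The key is $\pi=(\sigma_i,\sigma_i')_{i\le t}$. The input of $H_\pi$ consists of $z_0\in\zo^\ell$ and numbers $d_1,\dots,d_t$ of $\lceil\log(\ell+1)\rceil$ bits each. The circuit computes $u_iz_i=\Phi(z_{i-1};d_i,\sigma_i,\sigma_i')$ with $|u_i|=\lambda$, and outputs the first $2\ell$ bits of $u_1\cdots u_t$.

\emph{Choosing a step.} Let $e_i$ be the rejection probability of $T$ when $u_1,\dots,u_i,z_i$ are uniform and the later steps are computed as above. Put $\eta_i=Q^{i-t}/2$. Since $e_0<\eta_0$ and $e_t\ge\eta_t$, some $i$ satisfies $e_{i-1}<\eta_i/Q$ and $e_i\ge\eta_i$.

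Let $T_i(\sigma,\sigma',v)$ run the $i$-th experiment with $(\sigma_i,\sigma_i')=(\sigma,\sigma')$ and $u_iz_i=v$, making all other choices at random. Below, $\sigma$ and $\sigma'$ are always uniform. The test $T_i$ rejects a uniform $v$ with probability $e_i$. It rejects $v=\Phi(z;d,\sigma,\sigma')$, for uniform $z$ and $d$, with probability $e_{i-1}$.

\emph{Good inputs.} For an input $z$, write $y=f(z)$ and $d=\lfloor\log|f^{-1}(y)|\rfloor$. Call $z$ \emph{good} if
\begin{itemize}
\item[(1)] $T_i$ rejects $\Phi(z;d,\sigma,\sigma')$ with probability at most $\eta_i/2$, and
\item[(2)] $T_i$ rejects $G_{a_d}(y,\sigma)\,U_{b_d}$ with probability at least $3\eta_i/4$.
\end{itemize}
A uniform $d_i$ equals $d$ with probability at least $1/(2\ell)$. So the probability in (1) has average at most $2\ell\eta_i/Q$ over $z$, and (1) fails for at most a $4\ell/Q$ fraction of inputs.

If (2) fails, then $a_d>0$, and the test $(\sigma,v)\mapsto T_i(\sigma,\sigma',v\,U_{b_d})$ has advantage at least $\eta_i/4\ge\eta$ against $G_{a_d}(y,\cdot)$. For each $d$, Lemma~\ref{l:rec} allows at most $2^{\ell-d-\lambda}P$ such values $y$, each of probability less than $2^{d+1-\ell}$. Altogether, the fraction of inputs that are not good is at most
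\[
\beta=4\ell/Q+2(\ell+1)P2^{-\lambda}.
\]

\emph{The inverter.} If $z$ is good, the test $(\sigma',v)\mapsto T_i(\sigma,\sigma',G_{a_d}(y,\sigma)\,v)$ has advantage at least $\eta$ against $G_{b_d}(z,\cdot)$. This test is determined by $i$, $d$ and $y$. With it, $\Rec$ outputs each good preimage of $y$ with probability at least $2^{-d-2\lambda}/P$. If at least half of the preimages of $y$ are good, it therefore finds one with probability at least $2^{-2\lambda-1}/P$. The other values $y$ have total probability at most $2\beta$.

The inverter tries all $i$ and $d$, runs $\Rec$ $2^{2\lambda+1}PQ$ times for each pair, and checks the results. It fails with probability at most $2\beta+e^{-Q}$.
\end{proof}

\subsection{Proofs of the Lower Bounds}

Both proofs use Lemma~\ref{l:test} with $s=\ell+o(\ell)$ and $R=2^{\lceil\theta\ell/4\rceil}$. For large $\ell$, the test then rejects sampled strings with probability at most $2^{-\theta\ell/2}$ and uniform strings with probability at least $1/2$. Suppose in addition that
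\begin{equation}\label{eq:small}
Q^t\text{ and the polynomial factors in Lemmas~\ref{l:test} and~\ref{l:gen} are each at most }2^{\theta\ell/4}.
\end{equation}
Then Lemma~\ref{l:gen} applies. Its inverter runs in time at most $2^{(c-1+5\theta)\ell}$ and fails with probability at most $9\ell/Q+2^{-\theta\ell/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}, (ii) $\Rightarrow$ (iii)]
We may assume $c\ge1$. Let $f$ be a circuit of size $N$ with $\ell$ inputs, and put $Q=\lceil2^{\alpha\ell}\rceil$ for a small constant $\alpha>0$. If $N>Q$ or $\ell$ is bounded, exhaustive search takes time $\poly(N)$. So assume $N\le Q$ and $\ell$ is large.

The circuits $H_\pi$ have size $\poly(Q)$, so the weak scheme has slack $\poly(Q)$ on them. None of the polynomials depends on $\alpha$. We can thus choose $\alpha$ so that the slack is at most $R$ and \eqref{eq:small} holds. Let $T(\pi,\cdot)$ be the test of Lemma~\ref{l:test} for the sampler $H_\pi$. The resulting inverter fails with probability at most $2^{-\alpha\ell/2}$. When it fails, run exhaustive search. The expected time is at most
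\[
\bigl(2^{(c-1+5\theta)\ell}+2^{(1-\alpha/2)\ell}\bigr)\poly(N),
\]
and both exponents are below $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:owf}]
Assume $c\ge1$, and choose $\theta$ with $c-1+5\theta<\gamma$. Apply Lemma~\ref{l:gen} to $f_n$ with $Q=20\ell q(\ell)$. On input $1^n$, the sampler picks both $\pi$ and an input of $H_\pi$ at random, and outputs the value of $H_\pi$ padded with zeros to $n$ bits. It runs in polynomial time and uses $\ell+O(\log^3\ell)$ random bits.

Suppose some pair has constant $c$ and slack $2^{o(\ell)}$ for this sampler. For large $n$ the slack is at most $R$, and \eqref{eq:small} holds because $\ell=\omega(\log n)$. Use the test of Lemma~\ref{l:test}, which here ignores $\pi$. We invert $f_n$ in time $2^{\gamma\ell}$ with failure probability less than $1/q(\ell)$ for all large $n$, a contradiction.
\end{proof}

\section{A Lower Bound for Existential Coding Relative to an Oracle}

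We prove Theorem~\ref{thm:oracle}. Choose large lengths $n_1<n_2<\cdots$ with $n_{i+1}>2^{n_i}$. For each such $n$, the oracle stores a table $F\colon\zo^m\to\zo^n$ with $m=7n^2$. The sampler outputs $F(r)$ for a uniform position $r$. A query to any bit of $F(r)$ counts as a query to $r$. Programs running in time $2^n$ cannot reach later tables, so it suffices to construct one table with the earlier ones fixed.

\subsection{The Construction}

Let $K=2^{k-2}$, $\tau=K/16$, $\kappa=1/(n+2)$ and $\eta=2^{-6n(n+2)}$. Let $\mathcal P$ be the set of programs of length at most $n-6$, each stopped after $\tau$ steps.

A vector $b\in[0,1]^{\zo^m}$ defines a random table as follows. Pick independent uniform strings $X=(x_1,\dots,x_K)$ of length $n$. Independently make each position $r$ \emph{blank} with probability $b_r$, and otherwise give it a uniform label in $[K]$. Set $F(r)=x_i$ if $r$ has label $i$, and $F(r)=0^n$ if $r$ is blank.

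Let $w_{p,r}(b)$ be the probability, over the table and the coins of $p\in\mathcal P$, that $p$ queries $r$. This is a polynomial in $b$. By Brouwer's theorem, there is a vector $b$ with
\[
b_r=\min\Bigl\{1,\ \eta^{-1}\sum_{p\in\mathcal P}w_{p,r}(b)\Bigr\}\qquad\text{for all }r .
\]
Fix this $b$. It does not depend on $X$. Call $r$ \emph{light} if $b_r<1$. Positions that are not light are always blank, and light positions satisfy $w_{p,r}<\eta$ for every $p\in\mathcal P$. Since $\sum_rw_{p,r}\le\tau$, for large $n$ we also have
\begin{equation}\label{eq:blank}
\sum_rb_r\le2^n\tau/\eta\le2^{m-1}.
\end{equation}

\subsection{Independent Runs Rarely Share a Light Position}

Let $w_{p,r}(X)$ be the probability that $p$ queries $r$, conditioned on $X$.

\begin{claim}\label{c:hyper}
$\E_X[w_{p,r}(X)^2]\le4\,w_{p,r}^{1+\kappa}$.
\end{claim}
\begin{proof}
Obtain $V$ from $X$ by keeping each coordinate independently with probability $1/4$ and replacing it by $*$ otherwise. Let $J$ be the set of kept coordinates. By Chebyshev's inequality, $\Pr[|J|\ge\tau]\ge1/2$.

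A run of $p$ can be generated lazily. A newly queried position that is not blank receives each label seen so far with probability $1/K$. With the remaining probability it receives a uniformly chosen unused label. If $|J|\ge\tau$, we can simulate this from $V$ by drawing the unused labels from $J$. Let $g(V)$ be the probability that the simulated run queries $r$, and put $g(V)=0$ if $|J|<\tau$. Given its size, $J$ is uniform, so the simulated labels have the correct distribution. Hence
\[
\E[g(V)\mid X]=\Pr[|J|\ge\tau]\cdot w_{p,r}(X).
\]

For a mean-zero function $\varphi$ of one coordinate, $\E[\varphi(V_i)\mid x_i]=\varphi(x_i)/4+3\varphi(*)/4$ has mean zero. Its second moment is $\mathrm{Var}[\varphi(x_i)]/16\le\E[\varphi(V_i)^2]/4$. Taking tensor products,
\[
\E_X\bigl[\E[g\mid X]^2\bigr]\le\sum_I4^{-|I|}\|g_I\|_2^2 .
\]
Apply Fact~\ref{f:hyper} with $\alpha=2^{-n-2}$ and $q=2/(1-\kappa)\le3$. Then $\alpha^{1/2-1/q}=2^{-1/2}$, so $\rho=1/2$ is allowed, and $2/q'=1+\kappa$. Since $0\le g\le1$, the right side is at most $\|g\|_{q'}^2\le(\E g)^{1+\kappa}\le w_{p,r}^{1+\kappa}$. The claim follows.
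\end{proof}

\begin{claim}\label{c:hit}
With probability $1-o(1)$ over the construction, every $p\in\mathcal P$ queries a position with label $1$ with probability less than $1/3$.
\end{claim}
\begin{proof}
Fix $p$, and let $\xi$ be this probability over its coins. Then $\E[\xi^n]$ is the probability that $n$ runs on the same table all query a position with label $1$.

Compare this with an experiment in which the runs share $X$ but have independent blanks and labels. There, given $X$, the runs are independent and each finds label $1$ with probability at most $\tau/K=1/16$. By lazy sampling, the two experiments can be coupled to agree until a run queries a light position that an earlier run queried. By Claim~\ref{c:hyper}, in the second experiment this has probability at most
\[
n^2\sum_{r\text{ light}}\E_X[w_{p,r}(X)^2]\le4n^2\eta^{\kappa}\tau=4n^2\tau2^{-6n}\le16^{-n}.
\]
Thus $\E[\xi^n]\le2\cdot16^{-n}$, and $\Pr[\xi\ge1/3]\le2(3/16)^n$. Take a union bound over the fewer than $2^n$ programs.
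\end{proof}

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
We show that $x=x_1$ has the required properties with positive probability.

\emph{It is sampled often.} By \eqref{eq:blank}, the expected number of positions with label $1$ is at least $2^{m-k+1}$. By the Chernoff bound, there are at least $2^{m-k}$ of them with probability $1-o(1)$.

\emph{Fast programs for it are long.} Until a run queries a position with label $1$, it is independent of $x_1$. So it outputs $x_1$ without such a query with probability at most $2^{-n}$, over the construction and its coins. By Markov's inequality and a union bound, the probability that some $p\in\mathcal P$ does so on at least a third of its coins is at most $3\cdot2^{-n}|\mathcal P|\le3/32$. Outside this event and the failure event of Claim~\ref{c:hit}, no $p\in\mathcal P$ represents $x_1$.

\emph{Slow programs for it are not very short.} Fewer than $2^{k-5}=K/8$ strings have a representation of length at most $k-6$ and running time at most $2^n$. The set of these strings depends only on $F$. Permuting the labels together with the coordinates of $X$ preserves $F$ and the distribution of the construction. So the probability that $x_1$ is in this set and differs from all other $x_i$ is at most $1/8$. It equals another $x_i$ with probability at most $K2^{-n}=o(1)$.

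The failure probabilities sum to $7/32+o(1)$. Fix a table for which all three properties hold, and let $p$ represent $x$. If $t_p>2^n$ or $|p|>n-6$, then $|p|+\log t_p>2k-6$. Otherwise $t_p>2^{k-6}$ and $|p|>k-6$, so $|p|+\log t_p>2k-12$.
\end{proof}

\section{Concluding Remarks and Open Problems}

We have neither proved nor refuted the unconditional bound $\rKt(x)\le\log(1/\delta)+O(\log n)$. It holds under a hardness assumption for nondeterministic circuits \cite{AF09,LOZ22}. By Theorem~\ref{thm:oracle}, an unconditional proof of any constant below $2$ cannot relativize. We do not know whether the oracle can be made to algebrize.

Can one polynomial-time compressor achieve the bound of Theorem~\ref{thm:main} with a single output and success probability $0.99$? The approach of \cite{LOZ22} would give this from explicit lossless conductors with seed length $O(\log n)$ and output length $k+O(\log n)$, but we know of no such construction.

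Finally, Theorem~\ref{thm:equiv} determines when the best constant for efficient coding equals $2$, but not its value otherwise. Can $(5+\gamma)/3$ be replaced by $1+\gamma$?

\end{document}
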